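\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\csep}{c_{\rm sep}}

\title{On contact numbers of totally separable packings in three-space
\footnote{Mathematics Subject Classification: (Primary) 52C17, 05C35, (Secondary) 05B40, 46B20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bezdek, Khan and Oliwa proved that the largest number of contacts in a totally separable packing of $n$ translates of a smooth strictly convex domain is $\lfloor 2n-2\sqrt n\rfloor$, which is the value for the square lattice. We solve the same problem in three dimensions. For every smooth strictly convex body and every $n$, the maximum equals the largest number of edges spanned by $n$ points of the cubic lattice. In particular, it is at most $3n-3n^{2/3}$, with equality exactly when $n$ is a cube. The result is new even for the Euclidean ball. The proof uses a class of geometric graphs that is closed under the removal of flat layers, decompositions into forests given by Auerbach bases, and a charging argument.
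\end{abstract}

\section{Introduction}\label{sec:intro}

A {\it convex body} in the Euclidean space $\E^d$ is a compact convex set with interior points, and for $d=2$ it is called a {\it convex domain}. A convex body is {\it smooth} if each boundary point lies on only one supporting hyperplane, and {\it strictly convex} if there is no segment on its boundary. We write $\oo$ for the origin and $\B^d$ for the Euclidean unit ball.

The {\it contact graph} of a packing of translates of a convex body $\K$ has one vertex for each translate and one edge for each touching pair. Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FTFT}, a packing is {\it totally separable} if every two of its members are separated by a hyperplane that avoids the interiors of all members. The {\it separable Hadwiger number} $H_{\rm sep}(\K)$ is the largest degree in the contact graph of such a packing. The {\it maximum separable contact number} $\csep(\K,n,d)$ is the largest number of edges when there are $n$ translates. See \cite{BeKh,BeLa} for surveys.

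The planar problem is well understood. Adapting a method of Harborth \cite{Har}, Bezdek, Szalkai and Szalkai \cite{BeSzSz} found that $\csep(\B^2,n,2)=\lfloor 2n-2\sqrt n\rfloor$. Bezdek, Khan and Oliwa \cite{BKO} proved that $H_{\rm sep}(\K)=4$ for smooth convex domains, and that
\begin{equation}\label{eq:bko}
\csep(\K,n,2)=\lfloor 2n-2\sqrt n\rfloor
\end{equation}
for smooth strictly convex domains. Nasz\'odi and Swanepoel \cite{NaSw} then determined $\csep(\K,n,2)$ for all convex domains. According to a recent preprint of Stewart \cite{St}, for circular disks the bound in \eqref{eq:bko} holds whenever the contact graph is triangle-free.

In three dimensions, the first result of \cite{BKO} was extended by Bezdek and Nasz\'odi \cite{BeNa}, who showed that $H_{\rm sep}(\K)=6$ for smooth or strictly convex bodies. For the second result only estimates have been available. It is proved in \cite{BeNa} that $\csep(\K,n,3)\le 3n-f(\K)n^{2/3}$ for smooth $\K$, where $f(\K)>0$ depends on the body. For the ball, \cite{BeSzSz} gives the upper bound $3n-1.346\,n^{2/3}$; see also \cite{Be}. The natural candidates for optimal packings are the subsets of the cubic lattice \cite{BeKh,BeSzSz}, which reach about $3n-3n^{2/3}$ contacts. We prove that they are optimal for every $n$, and so obtain the exact three-dimensional counterpart of \eqref{eq:bko}.

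\begin{theorem}\label{main}
Let $\K$ be a smooth strictly convex body in $\E^3$ and let $n\ge1$. Write $n=abc+r$ with integers $1\le a\le b\le c\le a+1$ and $0\le r<bc$. Then
\[
\csep(\K,n,3)=3n-(ab+bc+ca)-\lceil 2\sqrt r\,\rceil .
\]
This is the largest number of edges spanned by $n$ points of $\Z^3$. In particular, $\csep(\K,n,3)\le 3n-3n^{2/3}$, with equality if and only if $n$ is a cube.
\end{theorem}

Section \ref{sec:graphs} introduces separable graphs, which generalize the contact graphs in question, and treats those with few edge directions. Theorem \ref{main} is proved in section \ref{sec:contact}. We do not settle the dimensions $d\ge4$; see Remark \ref{rem:end}.

We use the following notation. A graph $G$ has $|G|$ vertices and $e(G)$ edges, and a set of vertices is identified with the subgraph that it induces. We put
\[
P(G)=3|G|-e(G),\qquad Q(G)=2|G|-e(G).
\]
Finally, $q(n)=\lceil2\sqrt n\,\rceil$, and $p(n)=ab+bc+ca+q(r)$ for $n=abc+r$ as in Theorem \ref{main}.

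\section{Separable graphs}\label{sec:graphs}

Replacing $\K$ by $\K_\oo=\frac12(\K-\K)$ preserves packings, contacts and total separability \cite[section 2]{BKO}. It also preserves smoothness and strict convexity. We therefore work in the normed space with unit ball $\K_\oo$. For a unit vector $x$, let $f_x$ be the unique linear functional of norm one with $f_x(x)=1$. By strict convexity,
\begin{equation}\label{eq:strict}
|f_x(y)|<1\quad\text{for all unit vectors } y\ne\pm x .
\end{equation}
In particular, $f_x$ and $f_y$ have the same kernel only if $y=\pm x$. A {\it direction} is a pair $\pm x$ of unit vectors. We call $x$ and $y$ {\it orthogonal} if $f_x(y)=f_y(x)=0$. Every subspace has a basis of pairwise orthogonal unit vectors, that is, an Auerbach basis.

\begin{definition}
Let $G$ be a finite graph whose vertices are distinct points of $\E^3$ and whose edges are segments. The {\em slab} of an edge $[u,v]$, where $v-u$ is a positive multiple of the unit vector $x$, is the open set $\{w: f_x(u)<f_x(w)<f_x(v)\}$. We call $G$ {\em separable} if the slab of each edge contains no vertex and meets only edges parallel to that edge.
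\end{definition}

Subgraphs of separable graphs are separable. An edge that meets a slab has that slab as its own. Hence the edges of a slab $S$ are translates of each other and form a matching. They are the only edges between the two {\it sides} of $S$, by which we mean the two sets of vertices that $S$ separates. Note that the edges of a separable graph need not have equal lengths.

\begin{lemma}\label{contact}
The contact graph of a totally separable packing of translates of $\K_\oo$, drawn on their centers, is separable.
\end{lemma}

\begin{proof}
Suppose that the translates centered at $u$ and $u+2x$ touch. By smoothness, the only plane separating them is $f_x=f_x(u)+1$. It avoids the interiors of all translates, so no center lies in the slab of $[u,u+2x]$. An edge meeting this slab must therefore cross it. As that edge has length $2$, it is parallel to $x$ by \eqref{eq:strict}.
\end{proof}

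From now on all graphs are separable. The {\it edge vectors} at a vertex $v$ are the unit vectors pointing from $v$ to its neighbors. The next lemma is essentially the local theory of Bezdek and Nasz\'odi \cite{BeNa}. We include a proof of the form that we need.

\begin{lemma}\label{star}
Let $V$ be a linear subspace of dimension $k\le3$, and let $E$ be the set of edge vectors at $v$ that lie in $V$.
\begin{enumerate}
\item[(i)] Distinct edge vectors $x,y$ at $v$ satisfy $f_x(y)\le0$. If $x$ and $-x$ are both edge vectors at $v$, then all the others are orthogonal to $x$.
\item[(ii)] For a linear functional $\xi$, at most $k$ vectors $y\in E$ satisfy $\xi(y)>0$. For $z\in V$, at most $k$ vectors $y\in E$ satisfy $f_y(z)>0$.
\item[(iii)] If $|E|\ge k+2$, then $E$ contains an opposite pair. Moreover $|E|\le2k$, with equality only if $E$ consists of $k$ opposite pairs.
\end{enumerate}
\end{lemma}

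\begin{proof}
(i) If $f_x(y)>0$, then the edge with vector $y$ enters the slab of the edge with vector $x$. This gives the first statement, and the second follows from it.

(ii) Suppose that $k+1$ vectors of $E$ satisfy $\xi(y)>0$. No two of them are opposite. A linear dependence among them has coefficients of both signs, and one sign occurs at most twice. So it can be written as $\lambda_1y_1+\lambda_2y_2=\sum_{i>2}\lambda_iy_i$ with all $\lambda_i\ge0$, $\lambda_1>0$ and $\lambda_1\ge\lambda_2$. Apply $f_{y_1}$. The left side becomes positive by \eqref{eq:strict}, and the right side becomes nonpositive by (i), a contradiction. For the second statement, argue in the same way with a dependence among the restrictions $f_y|_V$, evaluated at $y_1$.

(iii) Let $|E|\ge k+2$. By (ii), there is a minimal set $C\subset E$ whose convex hull contains $\oo$, and $|C|=\dim{\rm span}\,C+1\le k+1$. By (i), $f_y$ vanishes on $C$ for each $y\in E\setminus C$, so in fact $|C|\le k$. If $|C|=2$, then $C$ is an opposite pair. If $|C|=3$, then two vectors of $E\setminus C$ have functionals with the same kernel, so they are opposite. The last statement follows by induction on $k$, using (i).
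\end{proof}

\begin{definition}
If a plane bounds two different slabs of $G$, then the set $L$ of vertices in this plane is called a {\em layer}. The common direction $\pm x$ of the edges of the two slabs is the direction of $L$, and such a direction is called {\em long}. We write $\iota(L)$ for the number of vertices of $L$ with no edge parallel to $x$.
\end{definition}

A vertex with two opposite edge vectors lies in a layer. So does every vertex of degree at least $5$, by Lemma \ref{star} (iii).

\begin{lemma}\label{remove}
Let $L$ be a layer with direction $\pm x$. An edge that meets the plane of $L$ either lies in this plane, or is parallel to $x$ and has an end in $L$. Delete $L$, and for each vertex of $L$ with two edges parallel to $x$, join the other ends of these edges. The resulting graph $G'$ is separable and
\[
P(G)=P(G')+Q(L)+\iota(L).
\]
\end{lemma}

\begin{proof}
An edge that meets the plane without lying in it enters one of the two slabs. This proves the first statement. The slab of a new edge is the union of the two slabs and the plane. It contains no vertex of $G'$ and meets no remaining old edge, and a new edge meets no other slab of $G'$. Finally, $e(G)-e(G')=e(L)+|L|-\iota(L)$.
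\end{proof}

We next collect the facts about lattice packings that we need. The largest number of edges spanned by $n$ points is $2n-q(n)$ in $\Z^2$ and $3n-p(n)$ in $\Z^3$, and the optimal sets can be chosen nested \cite{AgLa,AlCe}. The formula defining $p$ remains valid for $r=bc$. The function $p$ is nondecreasing, and $p(n)\ge3n^{2/3}$ by the Loomis--Whitney inequality \cite{LW}. Its first values are given in Table \ref{tab:p}.

\begin{table}[t]
\centering
\begin{tabular}{c|*{17}{c}}
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\
$p(n)$&3&5&7&8&10&11&12&12&14&15&16&16&18&19&20&20&21\\\hline
$n$&18&19&20&21&22&23&24&25&26&27&28&29&30&31&32&33&34\\
$p(n)$&21&23&24&25&25&26&26&27&27&27&29&30&31&31&32&32&33\\\hline
$n$&35&36&37&38&39&40&41&42&43&44&45&46&47&48&49&50&51\\
$p(n)$&33&33&35&36&37&37&38&38&39&39&39&40&40&40&42&43&44
\end{tabular}
\caption{The values of $p(n)$ for $n\le51$.}\label{tab:p}
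\end{table}

Stacking nested optimal planar sets of sizes $n_1\ge n_2\ge\cdots$ shows that
\begin{equation}\label{eq:stack}
p(n_1+n_2+\cdots)\le \max_i n_i+\sum_i q(n_i).
\end{equation}
Taking $a$ planar sets of size $bc$, one of size $r$ and one of size $t$, we obtain
\begin{equation}\label{eq:add}
p(n+t)\le p(n)+q(t)\quad\text{for } n=abc+r \text{ and } t\le bc .
\end{equation}
For $k\ge1$ we have $q(n)>k$ if and only if $n>\lfloor k^2/4\rfloor$. Consequently, if $q(n)>k$, then
\begin{equation}\label{eq:q}
q(n-i)\ge k\ \text{ for } 0\le i\le k/2,\qquad q(n-i)\ge k-1\ \text{ for } 0\le i\le k-1 .
\end{equation}

\begin{lemma}\label{threshold}
Let $n=abc+r\ge3$, where $a\le b\le c\le a+1$ and $1\le r\le bc$. If $1\le t<ab+q(r)/2$, then $p(n-t)+q(t)\ge p(n)$.
\end{lemma}

\begin{proof}
For $t\le r$ this follows from \eqref{eq:add}. Let $t>r$. As $q(r)\le2r$, we have $n-t=(c-1)ab+s$ with $0<s=ab+r-t<ab$, and $c-1\le a\le b\le c$. If $t\le ab$, then \eqref{eq:add} applies again. Otherwise $t=ab+i$ with $1\le i\le(q(r)-1)/2$. Then $q(t)\ge a+b+1$, and $q(s)=q(r-i)\ge q(r)-1$ by \eqref{eq:q}. Since $p(n-t)=ab+bc+ca-(a+b)+q(s)$, the claim follows.
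\end{proof}

A set of directions is called {\it acyclic} if the edges with these directions form a forest.

\begin{lemma}\label{forests}
\begin{enumerate}
\item[(i)] If the directions of $G$ split into two acyclic sets, then $Q(G)\ge q(|G|)$.
\item[(ii)] If an acyclic set of directions can be deleted so that each remaining component $C$ has $Q(C)\ge q(|C|)$, then $P(G)\ge p(|G|)$. This applies whenever the directions split into three acyclic sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the directions into two sets, with spanning subgraphs $G_1$ and $G_2$. Two vertices joined by a path in $G_2$ are separated by no slab of $G_1$. A path in $G_1$ between them would cross each slab equally often in both senses, so its edges would sum to $\oo$. Hence a component of $G_1$ and a component of $G_2$ share at most one vertex.

In (i), let the two forests have $k_1$ and $k_2$ components. Then $Q(G)=k_1+k_2$ and $|G|\le k_1k_2$. In (ii), let the forest have $k$ components. Then $k\ge|C|$ for each $C$ and $P(G)=k+\sum_C Q(C)$, so \eqref{eq:stack} applies.
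\end{proof}

Let $x_1,x_2$ be orthogonal, and let $y=\mu_1x_1+\mu_2x_2$ be a unit vector with $\mu_1\mu_2\neq0$. The numbers $\mu_i=f_{x_i}(y)$ and $f_y(x_i)$ have absolute value less than $1$, and $\mu_1f_y(x_1)+\mu_2f_y(x_2)=1$. Hence
\begin{equation}\label{eq:signs}
\mu_1f_y(x_1)>0\quad\text{and}\quad \mu_2f_y(x_2)>0 .
\end{equation}
This gives the upper bound in \eqref{eq:bko} for all separable graphs in a plane.

\begin{lemma}\label{plane}
If $G$ lies in a plane, then $Q(G)\ge q(|G|)$. Moreover, in each component the sum of $\max\{3-\deg v,0\}$ is at least $3$, and it is at least $4$ if the component has an edge.
\end{lemma}

\begin{proof}
An Auerbach basis divides the plane into four half-open quadrants. By \eqref{eq:signs} and Lemma \ref{star} (i), each vertex has at most one edge vector in each quadrant. So the edges belonging to a pair of opposite quadrants form disjoint monotone paths, and Lemma \ref{forests} (i) applies.

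The union of two adjacent quadrants is a convex cone that omits $\oo$. So for each of the four such unions, each component has a vertex with no edge vector in it. A non-isolated vertex that serves for $k$ of the unions has degree at most $3-k$. An isolated vertex contributes $3$.
\end{proof}

\begin{lemma}\label{few}
We have $P(G)\ge p(|G|)$ in each of the following cases.
\begin{enumerate}
\item[(i)] The edges of $G$ have at most six directions.
\item[(ii)] There is an Auerbach basis $x_1,x_2,x_3$ such that each direction of $G$ is orthogonal to some $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two non-orthogonal directions $\pm x,\pm y$ form an acyclic set. Indeed, a cycle with these directions would have an extreme vertex with edge vectors $x,y$ and another with edge vectors $x,-y$. By Lemma \ref{star} (i), $x$ and $y$ would be orthogonal.

Add unused directions so that there are exactly six. If they split into three non-orthogonal pairs, we apply Lemma \ref{forests} (ii). Otherwise, by Tutte's theorem \cite{Tu}, the graph of orthogonal pairs contains $K_{1,5}$, $K_{2,3}$ or $K_4$. It contains no $4$-cycle, since at most one direction is orthogonal to two given ones. So one direction is orthogonal to all the others. Its edges form paths, and deleting them leaves components that lie in planes. Now use Lemmas \ref{plane} and \ref{forests} (ii).

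(ii) Take indices modulo $3$. Give $\pm x_i$ the color $i$. Every other direction has the form $\pm(\mu_ix_i+\mu_{i+1}x_{i+1})$ and is orthogonal to $x_{i+2}$. Give it the color $i$ if $\mu_i\mu_{i+1}>0$, and the color $i+1$ otherwise. Let $y,y'$ be vectors of color $i$ with positive $i$-th coordinates. By \eqref{eq:signs}, each term of $f_y(y')=\sum_jf_y(x_j)f_{x_j}(y')$ is nonnegative, and the $i$-th term is positive. So no vertex has two edges of color $i$ along which the $i$-th coordinate increases. Hence each color is acyclic, and Lemma \ref{forests} (ii) applies.
\end{proof}

\section{Maximum separable contact numbers}\label{sec:contact}

We will show that $P(G)\ge p(|G|)$ for every separable graph $G$. Two estimates are needed. The first allows us to remove a small side of a slab. The second measures the cost of a direction that is not covered by Lemma \ref{few} (ii).

\subsection{The sides of a slab}

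Let $Z$ be a side of a slab $S$ with $m$ edges. We put
\[
P^*(Z)=P(Z)-m,\qquad\text{so that}\qquad P(G)=P(G-Z)+P^*(Z).
\]
The {\it base} of $Z$ is the set $Y$ of its vertices on the boundary of $S$.

\begin{lemma}\label{base}
Suppose that $Z$ and the edges of $S$ lie in an affine subspace of dimension $k\in\{2,3\}$. Then
\[
k|Z|-e(Z)-m\ \ge\ \big((k-1)|Y|-e(Y)\big)+\big(|Y|-m\big).
\]
If $Z\ne Y$, then $k-j$ can be added to the right side, for some $j\le k$ that is at most the number of components of $Y$.
\end{lemma}

\begin{proof}
Order the vertices of $Z$ by a small generic perturbation of their height above the boundary of $S$. By Lemma \ref{star} (ii), each vertex of $Z\setminus Y$ has at most $k$ earlier neighbors. This proves the inequality.

Let the first vertex of $Z\setminus Y$ have $j$ earlier neighbors. They lie in $Y$. The slab of the edge to any one of them separates it from the others, and no edge within $Y$ is parallel to that edge. So they lie in different components of $Y$.
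\end{proof}

\begin{lemma}\label{side}
Suppose that $P(H)\ge p(|H|)$ for all separable graphs $H$ with at most $n$ vertices. Then every side $Z$ with at most $n$ vertices, in any separable graph, satisfies $P^*(Z)\ge q(|Z|)$.
\end{lemma}

\begin{proof}
Let $Z$ be a smallest counterexample, and put $k=P^*(Z)<q(|Z|)$. Let $\pm x$ be the direction of $S$. No edge within $Z$ is parallel to $x$. Otherwise its slab would split $Z$ into two smaller sides (of $S$ in a subgraph, and of the new slab) whose values of $P^*$ add up to $k$, while $q$ is subadditive.

By Lemmas \ref{base} and \ref{plane}, $k\ge Q(Y)$ and $Z\ne Y$. Since $q(s)+q(t)\ge q(s+t)+1$ for $s,t\ge1$, we have $Q(Y)\ge q(m)+j-1$ if $Y$ has at least $j$ components. So Lemma \ref{base} gives
\begin{equation}\label{eq:fat}
k\ge q(m)+2 .
\end{equation}

Suppose that a vertex of $Z$ has opposite edge vectors $\pm y$. Let $L$ be the part in $Z$ of the corresponding layer, and put $\lambda=Q(L)-m_L$, where $m_L$ is the number of edges of $S$ with an end in $L$. These edges lie in the plane of $L$. If $m_L=0$, then $\lambda\ge2$. Otherwise Lemma \ref{base}, applied in this plane, shows that $\lambda\ge1$. It also shows that $\lambda=1$ only if $L$ is a straight path contained in $Y$.

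Consider one of the two parts of $Z\setminus L$ cut off by the plane of $L$. Each edge leaving this part has one of two linearly independent vectors, so some generic functional is positive on all of them. By Lemma \ref{star} (ii), the part is incident with at most three times as many edges as it has vertices. Adding up, we get $k\ge|L|+\lambda$. On the other hand, removing the layer as in Lemma \ref{remove} and using the minimality of $Z$, we get
\[
k\ge q(|Z|-|L|)+\lambda .
\]
(If no edge of $S$ survives, use $p\ge q$ instead.) Since $|L|\le k-1$, it follows from \eqref{eq:q} that $\lambda=1$, and then that $|L|>k/2$. So $L$ is a straight path in $Y$ with more than $k/2$ vertices.

Now suppose that some vertex of $Z$ has degree at least $5$, counting the edge of $S$. It has opposite edge vectors $\pm y$ and three further edges in the plane of $L$. Two of these run along the path $L$, so they give a second opposite pair $\pm y'$ and a second path $L'$. Apply the proof of Lemma \ref{plane} to $Y$ with the basis $y,y'$. The paths $L$ and $L'$ belong to different forests, and each meets every component of the other forest at most once. Hence $k\ge Q(Y)\ge|L|+|L'|>k$, which is absurd.

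Thus $2e(Z)+m\le4|Z|$, and so $2k\ge2|Z|-m\ge|Z|$. Put $N=\lfloor k^2/4\rfloor+1$. Then $N\le|Z|\le2k$, which forces $k\le7$ and $N\le13$. By \eqref{eq:fat},
\[
3N^{2/3}\le p(N)\le P(Z)=k+m\le k+\lfloor (k-2)^2/4\rfloor=N .
\]
This requires $N\ge27$, a contradiction.
\end{proof}

\subsection{Three orthogonal layers}

\begin{lemma}\label{frame}
Let $L_1,L_2,L_3$ be layers of $G$ with pairwise orthogonal directions $\pm x_1,\pm x_2,\pm x_3$. Suppose that some edge has a direction $\pm x$ that is orthogonal to none of them. Then $G$ has a slab, with $m$ edges, such that
\[
P(G)\ge|L_1|+|L_2|+|L_3|+\min\{m,\ m/2+1\}.
\]
\end{lemma}

\begin{proof}
Write $f_i=f_{x_i}$ and $f=f_x$, and translate $G$ so that $L_i\subset\ker f_i$. Among the slabs $\{h_0<f<h_1\}$ with direction $\pm x$, choose $S$ so that the interval $(h_0,h_1)$ is closest to $0$. After changing the signs of $x$ and the $x_i$, we have $h_1>0$ and $\lambda_i=f(x_i)\ge0$ for all $i$. We call the side $f\ge h_1$ {\it upper} and the other side {\it lower}.

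By \eqref{eq:strict}, at least two terms of the sum $\sum_i\lambda_if_i(x)=1$ are nonzero. After renumbering, one of the following holds.
\begin{enumerate}
\item[(a)] All $\lambda_i$ are positive.
\item[(b)] $\lambda_1,\lambda_2>0=\lambda_3$. In this case all $f_i(x)$ are nonzero, since $x$ is not orthogonal to $x_3$.
\end{enumerate}

If the upper ends of two edges of $S$ are adjacent, we may assume that their lower ends are adjacent too. Indeed, the segment joining the lower ends has the same slab as the edge joining the upper ends, and it meets no other slab. Adding it keeps $G$ separable and decreases $P(G)$.

\vspace{2mm}
\noindent{\it Cells.} The sign vectors $\sigma$ of $(f_1,f_2,f_3)$ partition the vertices into {\it cells}. Let $V_\sigma$ be the span of the $x_i$ with $\sigma_i\ne0$. We call $\dim V_\sigma$ the dimension of the cell, and denote it by $k_v$ for each vertex $v$ of the cell. Then
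\[
\sum_vk_v=3|G|-|L_1|-|L_2|-|L_3| .
\]
By Lemma \ref{remove}, an edge between two cells is parallel to some $x_i$ and has one end in $L_i$. We call it {\it inward} at its other end, where its edge vector is $-\sigma_ix_i$. An edge at $v$ is {\it available} if it is inward at $v$ or stays in the cell of $v$. Its edge vector then lies in $V_\sigma$. Each edge of $S$ stays in one cell. That cell has dimension at least $2$, and dimension $3$ in case (b).

In case (a), each cell of dimension at least $2$ without negative signs is called a {\it special region}. In case (b), the only special region is the union of the three cells with $\sigma_1=\sigma_2=+$.

\vspace{2mm}
\noindent{\it Charging.} We treat the upper and the lower part of each cell separately. In the upper part of a cell in a special region, take $\xi=-f-\varepsilon\eta$, where $\varepsilon>0$ is small and $\eta$ is a generic functional with $\sigma_i\eta(x_i)>0$ whenever $\sigma_i\ne0$. Charge each vertex with the available edges whose edge vectors $y$ satisfy $\xi(y)>0$.

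In every other part, take a generic $z\in V_\sigma$ with $\sigma_if_i(z)<0$ whenever $\sigma_i\neq0$. Charge each vertex with the available edges whose edge vectors satisfy $f_y(z)>0$. In a nonempty upper part some $\lambda_i\sigma_i$ is positive, and we choose $z$ with $f(z)<0$. In the lower part of a cell that contains an edge of $S$ and is outside the special regions, some $\lambda_i\sigma_i$ is negative, and we choose $z$ with $f(z)>0$. In the lower parts of special regions, $f(z)<0$ holds automatically.

Every edge not belonging to $S$ is charged exactly once. An edge of $S$ is charged at its upper end, and also at its lower end unless it lies in a special region. By Lemma \ref{star} (ii), the vertex $v$ is charged $k_v-d(v)$ times with $d(v)\ge0$. If $m_0$ edges of $S$ lie in special regions, then
\[
P(G)-|L_1|-|L_2|-|L_3|=m-m_0+\sum_vd(v).
\]
Fix a special region containing $l\ge1$ edges of $S$. Only one special region contains cells of dimension $3$. So it suffices to prove that the sum of $d(v)$ over the region is at least $l$ if the region is a single cell of dimension $2$, and at least $l/2+1$ otherwise.

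Let $W$ be the set of vertices of the region on the plane $f=h_1$. Let $U\subseteq W$ consist of the upper ends of the $l$ edges, and let $N=W\setminus U$. For $X\subseteq W$ put $R(X)=\sum_{v\in X}(k_v-1)-e(X)$. Let $l_0$ be the number of lower ends $v$ with $d(v)=0$, so that the lower ends contribute at least $l-l_0$.

\vspace{2mm}
\noindent{\it The lower ends.} Each lower end $v$ has $h_0=f(v)>0$. By the choice of $S$, the vector $-x$ is not an edge vector at $v$. The edges within $U$ stay in their cells and have copies joining the corresponding lower ends. Let $u(v)$ be the number of these copies at $v$ that are not charged to $v$. Then $R(U)=\sum(k_v-1-u(v))$, summed over the lower ends.

By Lemma \ref{star} (ii) applied to $-z$, at most $k_v$ available edges at $v$ are not charged to $v$. One of them is the edge of $S$, so $u(v)\le k_v-1$. If equality held and $d(v)=0$, then $v$ would have $2k_v$ edge vectors in $V_\sigma$. By Lemma \ref{star} (iii) these would include $-x$. Therefore $R(U)\ge l_0$.

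Within a lower part, all edges of one slab are charged to ends on the same side of that slab. So directing each copy away from the end charged with it creates no directed cycle, and some lower end has $u(v)=0$. If the lower ends lie in cells of dimension $3$, this improves the bound to $R(U)\ge l_0+1$.

\vspace{2mm}
\noindent{\it The upper ends.} The edges charged to vertices of $W$ are precisely the $l$ edges of $S$ and the edges within $W$. Hence
\[
\sum_{v\in W}d(v)=R(W)+|N| .
\]
Suppose first that the region is a single cell of dimension $2$. Then $W$ lies on a line, so $e(W)-e(U)\le2|N|$, that is, $R(U)\le R(W)+|N|$. Thus $W$ contributes at least $l_0$, and the total is at least $l$.

In the remaining case we have $e(W)-e(U)\le\sum_{v\in N}(k_v+1)$. Indeed, a vertex has at most four edges in the plane of $W$. In case (b), the vertices of $W$ with $k_v=2$ all belong to $N$ and lie on a line. They span at most as many edges as their number, and each has at most two further edges in $W$. It follows that $R(U)\le R(W)+2|N|$.

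Also $R(W)\ge1$. To see this, note that by Lemma \ref{star} (ii) each $v\in W$ is charged with at most $k_v-1$ edges within $W$. In a cell of least dimension meeting $W$, the vertex of $W$ that maximizes $\xi$ is charged with none. Altogether, the total is at least
\[
l-l_0+\tfrac12\big(R(W)+R(U)\big)\ \ge\ l-l_0+\tfrac12(l_0+2)\ \ge\ \tfrac l2+1 .\qedhere
\]
\end{proof}

\subsection{The exact contact number}

\begin{theorem}\label{graphs}
Every separable graph $G$ satisfies $P(G)\ge p(|G|)$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with the least number $n$ of vertices. Then $n\ge3$ and $P=P(G)\le p(n)-1$. An extreme vertex has degree at most $3$ by Lemma \ref{star} (ii). Deleting it shows that $p(n-1)\le P$, and so
\begin{equation}\label{eq:jump}
p(n-1)<p(n).
\end{equation}
Write $n=abc+r$ with $a\le b\le c\le a+1$ and $1\le r\le bc$, and put $\tau=ab+q(r)/2$.

If a side or a layer has $t$ vertices, then $P\ge p(n-t)+q(t)$. This follows from Lemma \ref{side} for a side, and from Lemmas \ref{remove} and \ref{plane} for a layer. By Lemma \ref{threshold}, {\it every side and every layer has at least $\tau$ vertices}. Moreover, a slab with $m$ edges and sides of sizes $s$ and $n-s$ gives
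\begin{equation}\label{eq:cut}
P\ge p(s)+p(n-s)-m .
\end{equation}
Two optimal subsets of $\Z^3$ can be placed disjointly so that they touch. Hence $p(s)+p(n-s)\ge p(n)+1$, and every slab has $m\ge2$.

\vspace{2mm}
\noindent Case I: $n\le36$.
\vspace{2mm}

Here $c\le3$, and $r\le8$ by \eqref{eq:jump}. Thus $3\tau>n$. A layer and the two sides beyond it would be disjoint sets of at least $\tau$ vertices each, so there is no layer. Hence all degrees are at most $4$. As one degree is at most $3$, we get $P>n$ and $p(n)\ge n+2$. Since $G$ has an edge, also $2\tau\le n$. These conditions and \eqref{eq:jump} leave only the values of $n$ listed below.

Let $\Sigma$ be the minimum of $p(s)+p(n-s)$ over $\tau\le s\le n/2$. By Lemma \ref{few} (i), there are at least seven slabs. By \eqref{eq:cut}, each has at least $\Sigma-P$ edges. So $3n-P\ge7(\Sigma-P)$, that is, $P\ge(7\Sigma-3n)/6$.
\[
\begin{array}{c|ccccccccc}
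n&13&14&15&17&19&20&21&23&25\\\hline
\lceil\tau\rceil&5&6&6&7&7&8&8&9&9\\
\Sigma&22&23&24&26&28&28&30&32&34\\
\lceil(7\Sigma-3n)/6\rceil&20&20&21&22&24&23&25&26&28\\
p(n)&18&19&20&21&23&24&25&26&27
\end{array}
\]
The only surviving possibility is $n=20$ and $P=23$. Then $e(G)=37$, so some slab has $m\le5$. By \eqref{eq:cut}, $m=5$ and one side $Z$ has $8$ vertices and $12$ edges. Any seven vertices span at most nine edges, so $Z$ is $3$-regular.

Every cycle crosses each slab an even number of times. Hence $Z$ is bipartite, so it is the graph of the cube, and its $4$-cycles are parallelograms. Its three directions are linearly independent, by Lemma \ref{star} (ii) at an extreme vertex. So $Z$ is the vertex set of a parallelepiped. But five of its vertices lie on a boundary plane of the slab, which is impossible.

\vspace{2mm}
\noindent Case II: $n\ge37$, and there are three pairwise orthogonal long directions.
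\vspace{2mm}

By Lemma \ref{few} (ii), the hypothesis of Lemma \ref{frame} holds. So some slab satisfies $2P\ge6\tau+m+2$. Both of its sides have at least $w=ab+1$ vertices, and $n-w\ge(c-1)^3$. By \eqref{eq:cut} and concavity,
\[
P\ge3w^{2/3}+3(c-1)^2-m .
\]
Add the two inequalities and divide by $3$. This gives
\[
P\ge2ab+q(r)+w^{2/3}+(c-1)^2+\tfrac23 .
\]
On the other hand, $(a-c+1)(b-c+1)\ge0$ yields
\[
p(n)=ab+c(a+b)+q(r)\le2ab+q(r)+(c-1)^2+(a+b).
\]
As $P\le p(n)-1$, we obtain $k-w^{2/3}\ge5/3$, where $k=a+b\ge6$ and $w=\lfloor k^2/4\rfloor+1$. This is false. The left side is negative for $k\ge16$, and for $6\le k\le15$ its largest value is $7-13^{2/3}<1.48$.

\vspace{2mm}
\noindent Case III: $n\ge37$, and there are no three pairwise orthogonal long directions.
\vspace{2mm}

Put $\rho(n)=p(n)-n/2$. We have $q(16)=8$ and $q(t)\le t/2+5/2$ for $t\le16$. So \eqref{eq:add}, applied repeatedly, gives
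\begin{equation}\label{eq:rho}
\rho(n_2)\le\rho(n_1)+5/2\quad\text{for }48\le n_1\le n_2 .
\end{equation}
In particular $\rho\le37/2$ from $48$ on. Together with Table \ref{tab:p}, this shows that $p(n)\le n-2$ for $n\ge37$ and $p(n)\le n-7$ for $n\ge49$. Thus $P<n$, so some vertex has degree at least $5$. Hence there is a layer $L$. Let $\pm x$ be its direction, and put $t=|L|$ and $n'=n-t$.

Let $Y$ be the set of vertices on a boundary plane of a slab with direction $\pm x$, and suppose that $|Y|\ge2$. Let $\iota$ be the number of vertices of $Y$ with no edge parallel to $x$. A vertex of degree $4$ within $Y$ has two opposite pairs of edge vectors. It has no edge parallel to $x$, as otherwise Lemma \ref{star} (i) would put us in Case II. Since $2Q(Y)=\sum_{v\in Y}(4-\deg_Yv)$, Lemma \ref{plane} gives
\begin{equation}\label{eq:wall}
2Q(Y)+\iota\ge|Y|+\max\{4,3j\}\quad\text{if $Y$ has at least $j$ components.}
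\end{equation}

We first bound $n'$. By Lemma \ref{remove} and \eqref{eq:wall},
\begin{equation}\label{eq:first}
P\ge p(n')+Q(L)+\iota(L)\ge p(n')+t/2+2 ,
\end{equation}
and so $\rho(n')\le\rho(n)-3$. If $n\le48$, then $\rho(n)\le35/2$, while $\rho\ge15$ between $28$ and $48$. Hence $n'\le27$. If $n\ge49$, then \eqref{eq:rho} excludes $n'\ge48$, while $\rho\ge33/2$ between $37$ and $47$. Hence $n'\le36$.

Next let $Z_1$ and $Z_2$ be the two sides beyond $L$, with $s_1$ and $s_2$ vertices. Then $s_1+s_2=n'$ and
\begin{equation}\label{eq:second}
P=t+Q(L)+P^*(Z_1)+P^*(Z_2).
\end{equation}
Let $Z$ be one of them, with $s\ge\tau\ge10$ vertices and base $Y$, and let its slab have $m$ edges. Note that $|Y|-m\ge\iota$. If $Z=Y$, then Lemma \ref{base} and \eqref{eq:wall} give $P^*(Z)\ge s/2+2$. If $Z\ne Y$, they give
\[
2P^*(Z)\ge m+\max\{4,3j\}+2(3-j)\ge m+8 .
\]
Adding $P^*(Z)\ge p(s)-m$, we get $3P^*(Z)\ge p(s)+8$. In both cases $P^*(Z)\ge s-g(s)$, where
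\[
g(s)=s-\min\big\{\lceil s/2\rceil+2,\ \lceil(p(s)+8)/3\rceil\big\}
\]
takes the following values.
\[
\begin{array}{c|cccccccccccccc}
s&10&11&12&13&14&15&16&17&18&19&20&21&22&23\\\hline
g(s)&3&3&4&4&5&5&6&7&8&8&9&10&11&11
\end{array}
\]
Add \eqref{eq:second} to the first inequality in \eqref{eq:first}, and use $2Q(L)+\iota(L)\ge t+4$. The result is
\begin{equation}\label{eq:last}
2(P-n)\ge p(n')-n'+4-g(s_1)-g(s_2).
\end{equation}

Suppose that $n\le48$. Then $n'\le27$, so $p(n')\ge n'$. Also $g(s_1)+g(s_2)\le9$, unless $\{s_1,s_2\}=\{10,17\}$. In this exceptional case $\tau\le10$, so $n=37$ and $t=10$. The larger side then has $P^*\ge p(17)-10=11$, so $g(17)$ may be replaced by $6$. Thus \eqref{eq:last} always gives $2(P-n)\ge-5$. Hence $P\ge n-2\ge p(n)$, a contradiction.

Suppose that $n\ge49$. Then $s_1,s_2\ge\tau\ge13$ and $n'\le36$. Hence $p(n')\ge n'-3$ and $g(s_1)+g(s_2)\le16$. Now \eqref{eq:last} gives $2(P-n)\ge-15$, so $P\ge n-7\ge p(n)$. This contradiction completes the proof.
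\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{contact} and Theorem \ref{graphs} give $\csep(\K,n,3)\le3n-p(n)$. For the reverse inequality we use the lattice construction of \cite{BKO}. Let $x_1,x_2,x_3$ be an Auerbach basis, and center translates of $\K_\oo$ at the points $2(k_1x_1+k_2x_2+k_3x_3)$, where $(k_1,k_2,k_3)$ runs over an optimal $n$-point subset of $\Z^3$. The planes on which some $f_{x_i}$ is an odd integer show that this packing is totally separable. It has at least $3n-p(n)$ contacts. Finally, $p(n)\ge3n^{2/3}$. Equality holds for cubes, and for all other $n$ the right side is irrational.
\end{proof}

\begin{remark}\label{rem:end}
It is natural to ask whether $\Z^d$ gives the value of $\csep(\K,n,d)$ for all $n$ in every dimension, and whether one of the two hypotheses on $\K$ can be dropped. We have not been able to decide either question. The proof of Lemma \ref{star} (ii) also works for $d=4$, but its conclusion fails for $d=5$ by an example in \cite{BeNa}. The remaining arguments use the dimension three in an essential way.
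\end{remark}

\end{document}
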